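# Natural forms and the transverse index theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

In this paper we give a short proof of the transverse index theorem of Connes and Moscovici [C-M2], including the computation of Hopf cyclic cohomology on which it rests.

The transverse geometry of a codimension $n$ foliation is encoded by a flat $n$-manifold $M$ and a pseudogroup $\Gamma$ of local diffeomorphisms. The hypoelliptic signature operator $Q$ of [C-M1] acts over the bundle $P$ of metrics on $M$, and its character lies in the periodic cyclic cohomology of $C_c^\infty(P)\rtimes\Gamma$. Connes and Moscovici introduced a Hopf algebra $\mathcal H(n)$ and a characteristic map $\chi$ from its cyclic cohomology to that of the crossed product. Their theorem has two parts. First, an explicit cochain map $\theta$ induces an isomorphism

$$H^*(\mathfrak a_n,K)\simeq HP^*(\mathcal H(n),K),\qquad K=\{1\}\ \text{or}\ SO(n), \tag{1}$$

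where $\mathfrak a_n$ is the Lie algebra of formal vector fields ([C-M2], VII, Theorem 10, and IX, (19)). Second, there is a universal class $\widetilde L_n$ such that

$$\mathrm{ch}_*(Q)=\chi\,\theta(\widetilde L_n) \tag{2}$$

([C-M2], IX, Theorem 5).

Most of the difficulty lies in (1). The original proof, written out for $n=1$ and $K=\{1\}$, computes the Hochschild cohomology of $\mathcal H(n)$. It uses a description of the dual algebra, a Hochschild–Serre spectral sequence and a van Est theorem. The proof of Moscovici and Rangipour [M-R1], [M-R2], generalized in [R-S], decomposes $\mathcal H(n)$ as a bicrossed product, reduces the resulting bicocyclic module to a Chevalley–Eilenberg bicomplex, and then applies a van Est theorem. Geometric forms of $\theta$ are given in [C-M3] and [M]. Perrot and Rodsphon [P-R] go beyond (2) and compute the character by an algebraic JLO formula, which bypasses (1).

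Our starting point is that a Hopf cyclic cochain is the integral over $P$ of a top degree form, built naturally from some functions and some flat connections. We keep the integrand and allow it to have any degree. This gives a complex $\Omega$ of natural forms on $P$, a similar complex $\widehat\Omega$ on the infinite jet bundle, and three maps

$$C^*(\mathcal H(n),K)\ \longleftarrow\ \Omega\ \longrightarrow\ \widehat\Omega\ \longleftarrow\ C^*(\mathfrak a_n,K). \tag{3}$$

Each map is a quasi-isomorphism by a Poincaré lemma. The cyclic operator on forms just rotates the arguments, so no computation involves the coproduct or the antipode. We need no dual algebra, bicrossed product or group cohomology, and we never compute the Hochschild cohomology of $\mathcal H(n)$. All $n$ and both $K$ are treated together.

The maps (3) occupy sections II and III. In section IV we check that the resulting isomorphism is the one induced by $\theta$, and in section V we deduce (2). For (1) we quote only the exactness of the Koszul complex, the ordinary Eilenberg–Zilber theorem and the Hochschild homology of a polynomial ring. For (2) we also use, as does [C-M2], the local index formula [C-M1] and the Gelfand–Fuchs theorem [G-F].

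Several ingredients are borrowed. Resolving local functionals by forms is the algebraic Poincaré lemma of the variational bicomplex [A], and Williams [W] uses a related descent for the local cohomology of vector fields. Hopf cochains appear as multidifferential operators in [C-M3], and local computations of the cyclic homology of étale groupoids are made in [B-N]. The contraction of jet fibres comes from Haefliger [H] and is used in [M]. The weight argument is that of [G-F], and the formula of section IV is the transpose of Connes' map $\Phi$ [Co]. What is new, to our knowledge, is the proof of (1) through (3).

## I. Notations

The manifolds $M$ and $V$ are oriented and of dimension $n$. Diffeomorphisms preserve orientation, connections are torsion free, and cochains are complex valued. Let $K$ be $\{1\}$ or $SO(n)$, with Lie algebra $\mathfrak k$. We write $F$ for the bundle of positive frames and put

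$$P=F/K,\qquad m=\dim P,\qquad \mathfrak g=\mathbb R^n\rtimes\mathfrak{gl}_n\subset\mathfrak a=\mathfrak a_n,\qquad W=\mathfrak g/\mathfrak k .$$

We let $v$ be the diffeomorphism invariant volume form on $P$. The dual of $\mathfrak a$ always means its continuous dual.

Let $N$ be the group of formal diffeomorphisms $\nu(t)=t+O(t^2)$ of $\mathbb R^n$, and let $\mathcal F$ be the algebra of polynomials in their Taylor coefficients. The product and the inverse of $N$ are polynomial.

A flat connection $\nabla$ makes each $Z\in U(\mathfrak g)$ act as a differential operator $Z^\nabla$ on $F$. It also attaches to a frame $u$ at $x$ the affine coordinate system $z_u^\nabla$ centred at $x$ with coordinate frame $u$. Two flat connections and an element $\eta\in\mathcal F$ thus give a function on $F$,

$$\eta(\nabla,\nabla')(u)=\eta\big(z_u^{\nabla'}\circ(z_u^\nabla)^{-1}\big). \tag{1}$$

Let $(M,\nabla)$ be flat and let $\Gamma$ be a pseudogroup on $M$. The algebra $C_c^\infty(F)\rtimes\Gamma$ is spanned by monomials $gU_\psi^*$, with

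$$g_1U_{\psi_1}^*\,g_2U_{\psi_2}^*=g_1\,(g_2\circ\psi_1)\,U^*_{\psi_2\psi_1}.$$

Its trace $\tau$ is integration over the units. The Hopf algebra $\mathcal H=\mathcal H(n)$ is generated by the operators

$$Z(gU_\psi^*)=(Z^\nabla g)\,U_\psi^*,\qquad \eta(gU_\psi^*)=\eta(\nabla,\psi^*\nabla)\,g\,U_\psi^*, \tag{2}$$

subject to the relations which hold for all $(M,\Gamma)$. For $n>1$ these include the Bianchi identities, as in [M-R1].

The usual generators $\delta^i_{jk,\ell_1\dots\ell_r}$ correspond to the derivatives at $0$ of $(\nu')^{-1}\nu''$. They generate $\mathcal F$, since each is a derivative of $\nu$ plus a polynomial in lower derivatives. One has $[\mathfrak g,\mathcal F]\subset\mathcal F$, and the jets of $g$ and $\psi$ can be chosen independently. Hence $\mathcal H=\mathcal F\otimes U(\mathfrak g)$ as a vector space. Put

$$\mathcal D=U(\mathfrak g)/U(\mathfrak g)\mathfrak k,\qquad \overline{\mathcal H}=\mathcal H/\mathcal H\mathfrak k=\mathcal F\otimes\mathcal D,\qquad C^q(\mathcal H,K)=(\overline{\mathcal H}^{\otimes q})^K .$$

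The characteristic map sends $C^q(\mathcal H,K)$ to cochains on $\mathcal A=C_c^\infty(P)\rtimes\Gamma$ by

$$\chi(h^1\otimes\dots\otimes h^q)(a^0,\dots,a^q)=\tau\big(a^0h^1(a^1)\cdots h^q(a^q)\big). \tag{3}$$

Some arguments may be $1$, as long as one has compact support. The faces, degeneracies and cyclic operators of $C^*(\mathcal H,K)$ are defined so that $\chi$ is a map of cocyclic modules for every $(M,\Gamma)$. This is all we use about them.

The periodic cohomology $HP^*$ of a cocyclic module $E$ is that of $(\bigoplus_qE^q,\,b+B)$. We recall a standard comparison principle.

**Lemma 1.** *Consider graded spaces, bounded below, with anticommuting differentials $b$ and $B$ of degrees $1$ and $-1$. A morphism which is a quasi-isomorphism for $b$ is one for $b+B$.*

*Proof.* Its mapping cone is $b$-acyclic. The top component of a $(b+B)$-cocycle of the cone is therefore of the form $by$. Subtracting $(b+B)y$ lowers the top degree, and we conclude by induction. ∎

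## II. Natural forms and the cyclic module of $\mathcal H(n)$

A *$q$-chain* on a manifold $V$ is a linear combination of symbols

$$c=(f_0,\nabla_0;\dots;f_q,\nabla_q),$$

where the $\nabla_i$ are flat connections on $V$ and $c$ is multilinear in the functions $f_i\in C^\infty(P(V))$. Indices are taken modulo $q+1$, and one should picture $f_i$ as an arrow from $\nabla_{i-1}$ to $\nabla_i$. Chains form a cyclic module. The face $d_i$ omits $\nabla_i$ and multiplies $f_i$ into $f_{i+1}$. The $i$-th degeneracy inserts $(1,\nabla_i)$ after the $i$-th pair, and the cyclic operator rotates the pairs.

Let $J(V)$ be the space of pairs $(x,z)$, where $z$ is the infinite jet of a positive coordinate system centred at $x$. Put $\widehat P=J/K$, with projection $\pi:\widehat P\to P$. Two coordinate systems with the same $1$-jet are joined by the segment $(1-t)z+tz'$. Thus the fibres of $\pi$ are affine spaces, and diffeomorphisms preserve this structure. A flat connection gives a section $s_\nabla(u)=z_u^\nabla$ of $\pi$. We denote by $o$ the point $(0,\mathrm{id})$ of $\widehat P(\mathbb R^n)$, and also its image in $P(\mathbb R^n)$.

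The tangent space of $\widehat P$ at $o$ is $\mathfrak a/\mathfrak k$. As usual, evaluation at $o$ identifies the complex of forms on $\widehat P$ invariant under all local diffeomorphisms with $C^*(\mathfrak a,K)$ (cf. [H]). We now let such forms depend on a chain.

**Definition 1.** *A natural form of type $(p,q)$ assigns linearly to each $q$-chain on each $V$ a $p$-form on $\widehat P(V)$, compatibly with open embeddings. Its value at $o$ is required to be polynomial in finitely many derivatives of the $f_i$ and of the Christoffel symbols of the $\nabla_i$.*

We write $\widehat\Omega^{p,q}$ for the space of natural forms, and $\Omega^{p,q}$ for the subspace of those which come from forms on $P$.

Every point of $J$ is carried to $o$ by a chart. By the chain rule, a natural form therefore has, in any coordinates, coefficients polynomial in the above derivatives, the Taylor coefficients of $z$ and $(\det z')^{-1}$. This property is preserved by $d$, by the pull-backs $s_{\nabla_i}^*$, and by integration along polynomial families of simplices in the fibres of $\pi$. In particular $\Omega$ and $\widehat\Omega$ are complexes of cocyclic modules.

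The jet at $0$ of a flat connection on $\mathbb R^n$ amounts to its affine chart $\nu\in N$, the Christoffel symbols being $(\nu')^{-1}\nu''$. Also, $\mathcal D$ is the space of distributions on $P(\mathbb R^n)$ supported at $o$. Evaluation at $o$ thus gives

$$\widehat\Omega^{p,q}=\big(\Lambda^p(\mathfrak a/\mathfrak k)^*\otimes E^q\big)^K,\qquad E^q=\mathcal F^{\otimes(q+1)}\otimes\mathcal D^{\otimes(q+1)} . \tag{1}$$

The inverse transports an invariant tensor to the point $(x,z)$ by the chart $z$.

To describe $\Omega$, attach to $h=\eta_1Z_1\otimes\dots\otimes\eta_qZ_q\in\overline{\mathcal H}^{\otimes q}$ the function on $F$

$$L_h(c)=\prod_{i=1}^q\eta_i(\nabla_{i-1},\nabla_i)\;Z_i^{\nabla_{i-1}}f_i .$$

For $\beta\in\Lambda^pW^*$, let $\beta^\nabla$ be the form on $F$ with constant value $\beta$ on the vector fields $Z^\nabla$, $Z\in\mathfrak g$.

**Lemma 2.** *The rule*

$$\beta\otimes Z_0\otimes h\ \longmapsto\ (Z_0^{\nabla_q}f_0)\,L_h(c)\,\beta^{\nabla_q} \tag{2}$$

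*identifies $(\Lambda^pW^*\otimes\mathcal D\otimes\overline{\mathcal H}^{\otimes q})^K$ with $\Omega^{p,q}$.*

*Proof.* Lift a natural form to $F$ and compute its value at $u$ in the chart $z_u^{\nabla_q}$. There $\nabla_q$ is the standard connection. The value is a uniquely determined $\Lambda^pW^*$-valued polynomial in independent variables, namely the jets of the $f_i$ and the elements

$$\nu_i=z_u^{\nabla_i}\circ(z_u^{\nabla_q})^{-1}\in N,\qquad 0\le i<q .$$

Put $\nu_q=1$. For $1\le i\le q$, take as new variables $\nu_i\nu_{i-1}^{-1}$ and the jet of $f_i$ in the chart $z_u^{\nabla_{i-1}}$. The group $N$ fixes $o\in P$ and acts polynomially on jets of functions there. So this substitution is polynomial, linear in each $f_i$, and has an inverse of the same kind.

In the new variables the form is given by (2), for a unique tensor. Conversely (2) is natural and polynomial. By uniqueness, it descends to $P$ exactly when the tensor is $K$-invariant. ∎

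We call *test example* a manifold $M=\mathbb R^n\times\mathbb Z/(q+1)$, with $\Gamma=\mathbb Z/(q+1)$ permuting the sheets cyclically. Each sheet carries the pull-back of the standard connection by some diffeomorphism of $\mathbb R^n$. Note that this action is free.

**Proposition 3.** a) *The complex $(\Omega^{*,q},d)$ is exact in degrees $p<m$.*

b) *The map $h\mapsto f_0L_h\,v$ is an isomorphism of cocyclic modules*

$$C^*(\mathcal H,K)\simeq\Omega^{m,*}/d\,\Omega^{m-1,*}.$$

c) *If $\chi(h)=0$ in all test examples, then $h=0$.*

*Proof.* Filter (2) by the order of $Z_0$ minus $p$. This filtration is exhaustive, starts in degree $-m$, and is preserved by $d$. On the associated graded complex only the derivative falling on $f_0$ survives. We obtain the $K$-invariants of

$$(\Lambda W^*\otimes SW)\otimes\overline{\mathcal H}^{\otimes q},$$

with the Koszul differential $\sum_a(e^a\wedge\cdot)\otimes e_a$, where $(e_a)$ is a basis of $W$. The Koszul complex has cohomology $\Lambda^mW^*\otimes1$, and taking invariants is exact since $K$ is compact. So every graded piece is acyclic except the bottom one, which consists of the forms $f_0L_hv$. This proves a) and the bijectivity in b).

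To monomials $a^i=g_iU_{\psi_i}^*$ with $\psi_q\cdots\psi_0=1$ associate, on their common domain, the chain $c$ given by

$$f_i=g_i\circ\psi_{i-1}\cdots\psi_0,\qquad \nabla_i=(\psi_i\cdots\psi_0)^*\nabla . \tag{3}$$

For $\alpha\in\Omega^{m,q}$, define a cochain on $\mathcal A$ by $\int_P\alpha(c)$ on such tuples, and by $0$ away from the units. The rule (3) respects faces, degeneracies and rotation up to transport by a diffeomorphism, which does not change the integral. By Stokes' formula we get a map of cocyclic modules from $\Omega^{m,*}/d\Omega^{m-1,*}$ to the cochains on $\mathcal A$. By (2) and (3) of section I, it sends $f_0L_hv$ to $\chi(h)$:

$$\chi(h)(a^0,\dots,a^q)=\int_Pf_0\,L_h(c)\,v . \tag{4}$$

In a test example, place $f_i$ and $\nabla_{i-1}$ on sheet $i$ and let every $\psi_i$ be the shift. Then (3) gives a chain on $\mathbb R^n$ whose finite jets at $o$ are arbitrary, since each finite jet in $N$ comes from a global diffeomorphism. As $f_0$ is arbitrary, the vanishing of (4) forces $L_h=0$. Hence $h=0$ by Lemma 2, which proves c).

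Finally, the two cocyclic structures in b) agree after applying any $\chi$. By c) they agree. ∎

## III. The cyclic cohomology of $\mathcal H(n)$

Grade $\widehat\Omega=\bigoplus_{p,q}\widehat\Omega^{p,q}$ by the parity $|\alpha|$ of $p+q$, and give it the differential

$$\mathbf d\alpha=d\circ\alpha-(-1)^{|\alpha|}\,\alpha\circ(b+B). \tag{1}$$

Then $\Omega$ is a subcomplex. Let $\int:\Omega\to C^*(\mathcal H,K)$ be zero for $p<m$, and the quotient map of Proposition II.3 for $p=m$. It carries $\mathbf d$ to $b+B$, up to a sign depending only on parity.

**Lemma 1.** *The map $\int$ and the inclusion $\pi^*:\Omega\to\widehat\Omega$ are quasi-isomorphisms.*

*Proof.* Fix $q$ and consider $d$ alone. For $\int$ the assertion is then Proposition II.3. For $\pi^*$, put $s=s_{\nabla_q}$. One has $s^*\pi^*=1$, and integration along the segments

$$(1-t)\,s(\pi z)+tz$$

is a homotopy between $\pi^*s^*$ and $1$ which preserves natural forms.

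The bicomplexes formed with $d$ and $b$ lie in the first quadrant, so both maps are quasi-isomorphisms for $d\pm b$. Now apply Lemma I.1, with the grading $p+q$. ∎

Consider the natural form

$$\mu(c)=\frac1{q!}\,f_0\,df_1\wedge\dots\wedge df_q ,$$

which vanishes for $q>m$. The familiar identities $\mu b=0$ and $\mu B=d\mu$ say that $\mathbf d\mu=0$. We therefore have a map of complexes

$$j:C^*(\mathfrak a,K)\to\widehat\Omega,\qquad j(\omega)=\omega\wedge\mu . \tag{2}$$

**Lemma 2.** *The map $j$ is a quasi-isomorphism.*

*Proof.* Filter both sides by form degree $\ge p$. By (1) of section II, the associated graded map is obtained from

$$\iota:\mathbb C\to\Big(\bigoplus_qE^q,\ b+B\Big),\qquad \iota(1)(f_0,\nabla_0)=f_0(o),$$

by tensoring with $\Lambda^p(\mathfrak a/\mathfrak k)^*$ and taking $K$-invariants. We show that $\iota$ is a quasi-isomorphism.

The cocyclic module $E$ is the tensor product of $\mathcal F^{\otimes(*+1)}$ and $\mathcal D^{\otimes(*+1)}$. In the first factor the faces just omit a variable. The homotopy

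$$(k\eta)(\nu_0,\dots,\nu_{q-1})=\eta(1,\nu_0,\dots,\nu_{q-1})$$

contracts it onto the constants. By the Eilenberg–Zilber theorem, $\mathcal D^{\otimes(*+1)}\to E$ is a quasi-isomorphism for $b$.

In coordinates on $P$ centred at $o$, the module $\mathcal D^{\otimes(*+1)}$ is the graded dual of the cyclic module of $R=\mathbb C[w_1,\dots,w_m]$. The map $\mu$ identifies the Hochschild homology of $R$ with the polynomial forms ([L], §3.2), and carries $B$ to $d$. By Lemma I.1, $HP^*(E)$ is thus the graded dual of the polynomial de Rham cohomology of $\mathbb R^m$. It is spanned by evaluation at the origin, as claimed.

It remains to see that the filtration may be treated as finite. The positive scalars in $GL^+(n,\mathbb R)$ act on $P$ and $\widehat P$, commuting with diffeomorphisms. They therefore act on natural forms, commuting with $\mathbf d$ and fixing $\mu$. In (1) of section II this is the action induced by the dilations of $\mathbb R^n$.

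Give $dx$ the weight $-1$. Then $E$ has weights $\ge0$, while $\mathfrak a^*$ is a sum of finite dimensional spaces of weights $-1,0,1,\dots$. A given weight thus occurs for only finitely many $p$. Both complexes are direct sums of their weight components, and on each component the filtration is finite. ∎

Lemmas 1 and 2 give the following result.

**Theorem 3.** *For every $n$, and for $K=\{1\}$ or $SO(n)$, the composite $\int\circ\,(\pi^*)^{-1}\circ j$ is an isomorphism*

$$\bigoplus_{k\equiv i+m\ (2)}H^k(\mathfrak a_n,K)\ \simeq\ HP^i(\mathcal H(n),K).$$

## IV. The map $\theta$

We now show that this isomorphism is induced by the cochain map of Connes and Moscovici. We first write that map without its final integration over $P$.

Take an odd generator $\xi_\nabla$ for each flat connection on $V$, and let $\partial$ be the odd derivation of their exterior algebra with $\partial\xi_\nabla=1$. A product of $r+1$ generators is an oriented $r$-simplex. On it $\partial$ is the simplicial boundary if $r\ge1$, and the augmentation $\varepsilon$ if $r=0$. On simplices with coefficients in forms on $P$ we use the differential

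$$\partial'(\sigma\otimes\beta)=\partial\sigma\otimes\beta+(-1)^r\sigma\otimes d\beta ,$$

where the first term is omitted for $r=0$.

Let the $\xi_\nabla$ anticommute with odd forms. Given a chain $c$, write $\xi_i=\xi_{\nabla_i}$ and

$$\Xi=\xi_0+\dots+\xi_q,\qquad \tilde df_i=df_i+(\xi_i-\xi_{i-1})f_i,\qquad \rho(c)=f_0\,\tilde df_1\cdots\tilde df_q .$$

Let $\rho_r$ be the part of $\rho$ of degree $r$ in the $\xi$'s, and put

$$\phi(c)=\sum_r\frac{r!}{(q+1)!}\ \Xi\,\rho_r(c). \tag{1}$$

**Lemma 1.** *One has $\phi\,(b+B)=\partial'\phi$ and $\varepsilon\phi=\mu$.*

*Proof.* For $1\le i\le q$, let $A_i$ be $\rho(c)$ with $\tilde df_i$ replaced by $f_i$, and let $A_0=A_{q+1}=0$. The Leibniz rule gives $\rho(d_ic)=A_i+A_{i+1}$. Hence

$$\sum_{i=0}^q(-1)^i(\Xi-\xi_i)\,\rho(d_ic)=\sum_{i=1}^q(-1)^{i-1}(\xi_i-\xi_{i-1})A_i=\sum_r r\,\rho_r(c),$$

so that $\phi(bc)=\sum_{r\ge1}\frac{r!}{q!}\rho_r(c)$. On the other hand $\partial\,\tilde df_i=0$, whence $\partial(\Xi\rho_r)=(q+1)\rho_r$. Thus $\phi b$ is the simplicial boundary of $\phi$, and the term $r=0$ gives $\varepsilon\phi=\mu$.

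The map $\phi$ kills degenerate chains. Each remaining term of $Bc$ repeats one connection, and its sign restores the order of the odd factors. Therefore

$$\sum_i\frac{\Xi+\xi_i}{(q+2)!}\ \tilde df_0\cdots\tilde df_q=\frac{\Xi}{(q+1)!}\ \tilde df_0\cdots\tilde df_q$$

is $\phi(Bc)$ before insertion of the factors $r!$. Since $\sum_i(\xi_i-\xi_{i-1})=0$, one has $\tilde df_0\cdots\tilde df_q=d\rho(c)$. Moving $d$ past the $r$ generators in $\rho_r$ gives the second term of $\partial'\phi$. ∎

We realize the simplex $\sigma=\xi_0\cdots\xi_r$ in the fibres of $\pi$. To a frame $u$ and a point $t\in\Delta^r$ we assign the normal coordinates at $u$ of the connection $\sum t_i\nabla_i$. This construction is natural, polynomial, and compatible with faces and permutations. It is the choice of [C-M3], and for $n=1$ it gives the affine simplices of [C-M2].

For $\omega\in C^k(\mathfrak a,K)$ put

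$$\langle\omega,\sigma\otimes\beta\rangle=(-1)^{r(r+1)/2}\Big(\int_\sigma\omega\Big)\wedge\beta ,$$

where the fibre variables are written last in the integral. Stokes' formula reads

$$d\langle\omega,y\rangle=\langle d\omega,y\rangle+(-1)^k\langle\omega,\partial'y\rangle . \tag{2}$$

Define

$$\Theta(\omega)(c)=\langle\omega,\phi(c)\rangle,\qquad \theta=\textstyle\int\circ\,\Theta . \tag{3}$$

The form $\Theta(\omega)$ vanishes for $q>k+m$. By (2) and Lemma 1, $\Theta$ is a map of complexes from $C^*(\mathfrak a,K)$ to $\Omega$.

This $\theta$ is the map of [C-M2], up to the sign conventions for orientations and total differentials. Indeed, there one forms the group cochain $\gamma(\psi_0,\dots,\psi_r)$ by integrating $\omega$ over the simplex with vertices $\psi_i^*\nabla$. One then applies the map ([Co], III.2.$\delta$)

$$\Phi(\gamma)(a^0,\dots,a^q)=\frac{r!}{(q+1)!}\sum_{i=0}^q(-1)^{i(q-i)}\,\tilde\gamma\,(da^{i+1}\cdots da^q\,a^0\,da^1\cdots da^i).$$

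Under (3) of section II each $da^l$ becomes $\tilde df_l$, and the sign restores the order of the factors. The functional $\tilde\gamma$ adjoins the initial vertex $\xi_i$ before applying $\gamma$. So the $i$-th term is $\gamma(\xi_i\rho_r)$, and the sum is the one in (1).

**Theorem 2.** *The map $\theta$ induces the isomorphism of Theorem III.3.*

*Proof.* Given $z\in\widehat P$ and a simplex $\sigma$ in the fibre through $z$, let $\kappa\sigma$ be the straight cone on $\sigma$ with vertex $z$. Under the integral sign one has

$$\partial'\kappa+\kappa\partial'=1-z\otimes\varepsilon .$$

Let $\omega$ be a cocycle of degree $k$. Then $\alpha=\langle\omega,\kappa\phi\rangle$ belongs to $\widehat\Omega$ and has parity $k+1$. By (2) and Lemma 1,

$$(-1)^k\,\mathbf d\alpha=\langle\omega,(\partial'\kappa+\kappa\partial')\phi\rangle=\pi^*\Theta(\omega)-\omega\wedge\mu .$$

Thus $\Theta=(\pi^*)^{-1}j$ in cohomology. ∎

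## V. The index formula

Now $K=SO(n)$. The hypoelliptic signature operator acts on the sections of a bundle over $P$ associated with a representation of $K$. It is the graded sum

$$Q=(d_V^*d_V-d_Vd_V^*)\oplus(d_H+d_H^*).$$

On a flat manifold it is given by a fixed matrix over $U(\mathfrak g)$, and we write it $Q^\nabla$. Vertical vector fields have order $1$ and horizontal ones order $2$, so $Q$ has order $2$.

We use two results of [C-M1].

(A) *The local index formula.* Let $D=Q|Q|^{-1/2}$ and $\mathrm{Res}\,T=\mathrm{Res}_{s=0}\mathrm{Trace}(T|D|^{-s})$. Then $\mathrm{ch}_*(Q)$ is the class of the $(b,B)$-cocycle with components, for $q$ odd,

$$\varphi_q(a^0,\dots,a^q)=\sum_kc_{q,k}\,\mathrm{Res}\Big(a^0[D,a^1]^{(k_1)}\cdots[D,a^q]^{(k_q)}\,|D|^{-q-2|k|}\Big). \tag{1}$$

Here $T^{(k)}$ is the $k$-fold commutator with $D^2$, and the $c_{q,k}$ are numerical constants. The terms vanish once $q+|k|$ exceeds a bound depending only on $n$.

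(B) *The symbol calculus.* The powers of $Q^2$ are pseudodifferential for the above notion of order. Off the diagonal their kernels are smooth and entire in the exponent. Symbols compose by the usual formula, and the symbol of a power is the Cauchy integral of that of the resolvent. The residue of a pseudodifferential operator is the integral of an intrinsic density. At each point, this density is the integral over the cosphere of the trace of one homogeneous component of the symbol.

Like [C-M2], we write the odd case. In the even case one inserts the grading and adds a component $\varphi_0$. This is a zeta value at $0$, whose density is also read from the symbol of the resolvent, so the proof below applies to it. When the fibres of $P\to M$ have odd dimension, $Q$ is defined over $P\times S^1$, and we integrate all densities over the auxiliary circle.

The hypothesis of [C-M2] that $\Gamma$ has no degenerate fixed point serves to discard the terms away from the units. We take it in the precise form recorded in [P-R]: *$\Gamma$ acts freely on $P$.* Our computation at the units needs no hypothesis on $\Gamma$.

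**Proposition 1.** *There is a cocycle $\ell=(\ell_q)$ in the periodic complex of $(\mathcal H(n),SO(n))$, depending only on $n$, such that $\varphi=\chi(\ell)$ whenever $\Gamma$ acts freely on $P$.*

*Proof.* Take $a^i=g_iU^*_{\psi_i}$ and move the $U_{\psi_i}^*$ to the right in (1), using $U_\psi^*Q^\nabla=Q^{\psi^*\nabla}U_\psi^*$. Modulo smoothing operators we obtain $TU_\psi^*$, where $\psi=\psi_q\cdots\psi_0$ and $T$ is pseudodifferential.

By freeness, the domain of $\psi$ splits into an open set where $\psi=1$ and an open set where $\psi$ fixes no point of $P$. On the second set the trace involves only kernels off the diagonal. It is entire in $s$, and its residue is zero.

On the first set, let $c$ be the chain (3) of section II. Then $T$ is a universal linear combination of products of the $f_i$, the $Q^{\nabla_i}$ and powers of the $(Q^{\nabla_i})^2$. As a symbol this expression makes sense for any chain on any $V$. Its residue density is an $m$-form $\alpha_q(c)$ on $P(V)$, compatible with open embeddings.

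We check that $\alpha_q$ is polynomial, as one does for heat coefficients [A-B-P]. A change of connection changes the horizontal vector fields by vertical ones. So in a chart the principal symbol $\sigma$ of $(Q^\nabla)^2$ does not depend on $\nabla$, and the lower terms are polynomial in the Christoffel symbols and their derivatives. The recursion for the symbol of the resolvent inverts only $\sigma-\lambda$. Each of its homogeneous terms is therefore polynomial in the same variables. Cauchy integration, composition of symbols and integration over the cosphere preserve this property. Hence $\alpha_q\in\Omega^{m,q}$.

By Proposition II.3 there is a unique $\ell_q\in C^q(\mathcal H,K)$ such that $\alpha_q-f_0L_{\ell_q}v$ is exact. By (4) of section II, $\varphi_q=\chi(\ell_q)$.

This applies in particular to the test examples, where the action is free. There $\chi((b+B)\ell)=(b+B)\varphi=0$. Proposition II.3 c) now gives $(b+B)\ell=0$. ∎

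Let $WSO_n$ be the complex of $SO(n)$-basic elements in the Weil algebra of $\mathfrak{gl}_n$, truncated above polynomial degree $n$. The Gelfand–Fuchs theorem states that the Chern–Weil map

$$H^*(WSO_n)\to H^*(\mathfrak a_n,SO(n))$$

is an isomorphism ([G-F], [G]). By Theorem IV.2 we may therefore define $\widetilde L_n=\theta^{-1}[\ell]$ in $H^*(WSO_n)$. Proposition 1 then gives the transverse index theorem.

**Theorem 2.** *For each $n$ there is a class $\widetilde L_n\in H^*(WSO_n)$ with the following property. For every flat oriented $n$-manifold $M$ and every pseudogroup $\Gamma$ acting freely on $P$,*

$$\mathrm{ch}_*(Q)=\chi\,\theta(\widetilde L_n)\quad\text{in}\quad HP^*\big(C_c^\infty(P)\rtimes\Gamma\big).$$

## Appendix: the case $n=1$

As an illustration we compute $\theta$ on the two generators of $H^*(\mathfrak a_1)$. On $J(\mathbb R)$ put $s=\log z'$ and $w=z''/z'$. A connection $\nabla_i$ with Christoffel symbol $\Gamma_i$ gives a section on which $w=\Gamma_i$. One has

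$$v=e^sds\wedge dx,\qquad Y=-\partial_s,\qquad X^{\nabla_i}=e^{-s}(\partial_x+\Gamma_i\partial_s),\qquad \delta_1(\nabla_0,\nabla_1)=e^{-s}(\Gamma_1-\Gamma_0).$$

For the class $1$ we have $\Theta(1)=\mu$. Its top degree part is

$$\tfrac12f_0\,df_1\wedge df_2=\tfrac12f_0\,\big(X^{\nabla_0}f_1\,Yf_2-Yf_1\,X^{\nabla_0}f_2\big)\,v .$$

Since $X^{\nabla_0}=X^{\nabla_1}+\delta_1(\nabla_0,\nabla_1)Y$, we recover the transverse fundamental class,

$$\theta(1)=\tfrac12\,(X\otimes Y-Y\otimes X-\delta_1Y\otimes Y).$$

The Godbillon–Vey class is represented by $gv=ds\wedge dx\wedge dw$. Only $1$-simplices contribute, and the integral over $\xi_0\xi_1$ is $(\Gamma_1-\Gamma_0)\,ds\wedge dx$. This already has top degree, so only the term $\xi_0\xi_1f_0f_1$ of $\phi$ remains, and

$$\theta(gv)=-\delta_1 .$$
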